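\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\BRT}{\mathsf{BRT}}
\newcommand{\ISP}{\mathsf{ISP}}
\newcommand{\FT}{\mathsf{FT}}
\newcommand{\IS}{\mathsf{I}\Sigma}
\newcommand{\BS}{\mathsf{B}\Sigma}
\newcommand{\Cod}{\operatorname{Cod}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathbf{T}}

\newtheorem*{statement}{Statement}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

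\title{The first-order strength of bounded Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The statement $\BRT^3_{2,\ell}$ is Ramsey's theorem for 2-colorings of triples with no homogeneous set of size~$\ell$ in color~1. We prove that for $\ell=4,5,\dots$ the first-order parts of these statements form a strictly increasing chain between $\BS_2$ and $\BS_3$, and that each of them is incomparable with $\IS_2$. In particular, $\BRT^3_{2,4}$ has an arithmetical consequence which does not follow from Ramsey's theorem for pairs and two colors, even with weak K\"onig's lemma and $\Sigma^0_2$-induction. We also show that no $\BRT^3_{2,\ell}$ proves $\BS_3$ from $\Sigma^0_2$-induction, and that the computably true statements $\BRT^2_{2,\ell}$ form a strict hierarchy over $\WKL_0$.
\end{abstract}

\section{Introduction}

This article is about the arithmetical consequences of a degenerate form of Ramsey's theorem. As usual, $\RT^n_k$ asserts that each coloring $f:[\NN]^n\to k$ is constant on $[H]^n$ for some infinite set~$H$, and $\RT^n$ is $\forall k\,\RT^n_k$. When $k=2$, we call a set an \emph{$f$-clique} if all its $n$-element subsets have color~1, and \emph{$f$-independent} if they all have color~0. A set with fewer than $n$ elements is both. The coloring is \emph{$K_\ell$-free} if it has no clique of size~$\ell$. We identify 2-colorings of pairs with graphs.

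\begin{statement}[Bounded Ramsey's theorem]
$\BRT^n_{2,\ell}$ says that each $K_\ell$-free coloring $f:[\NN]^n\to 2$ admits an infinite independent set. We write $\BRT^n_2$ for $\forall\ell\,\BRT^n_{2,\ell}$.
\end{statement}

These principles are due to Frittaion, and were investigated by Sold\`a~\cite{solda}, Le Hou\'erou and Patey~\cite{lp}, and Patey and Shafer~\cite{ps}. For pairs they are computably true, and for each standard~$\ell$ they follow from $\BS^0_2$ \cite[Corollary 4.1.5]{solda}. For triples, $\BRT^3_{2,4}$ implies $\RT^2_2$ and is hard to distinguish from it. Patey and Shafer showed that $\BRT^3_{2,4}$ is neither solvable by a fixed number of applications of $\RT^2_2$ nor computably reducible to $\RT^2$. These results do not decide whether $\RT^2_2$ proves $\BRT^3_{2,4}$.

We show that the two statements already differ in what they prove about the integers, and that every increase of the bound~$\ell$ yields new theorems of arithmetic.

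\subsection{First-order parts and cuts}

We work over $\RCA_0$, and refer to Simpson~\cite{simpson} for reverse mathematics and to H\'ajek and Pudl\'ak~\cite{hp} for fragments of arithmetic. The \emph{first-order part} of a theory is the set of its consequences in the language of first-order arithmetic. It is usually measured against the Kirby--Paris hierarchy
\[
\IS_1<\BS_2<\IS_2<\BS_3<\cdots
\]
of induction and collection schemes. A superscript~0 indicates that set parameters are allowed.

Hirst~\cite{hirst} proved that $\RT^2_2$ implies $\BS^0_2$ and that $\RT^2$ implies $\BS^0_3$. By Cholak, Jockusch and Slaman~\cite{cjs}, $\WKL_0+\IS^0_2+\RT^2_2$ is $\Pi^1_1$-conservative over $\RCA_0+\IS^0_2$, and by Chong, Slaman and Yang~\cite{csy}, $\RT^2_2$ does not imply $\IS^0_2$. Slaman and Yokoyama~\cite{sy} showed that the first-order part of $\RT^2$ is $\BS_3$. That of $\RT^3_2$ is Peano arithmetic.

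Our models are mostly cuts. Let $N$ be a nonstandard model of true arithmetic and $I$ a proper cut of~$N$. A set is \emph{cofinal in $I$} if its intersection with $I$ is unbounded in~$I$. Let $\Cod(I)$ be the family of traces on $I$ of $N$-finite sets. The cut is \emph{semiregular} if no $N$-finite set whose cardinality lies in $I$ is cofinal in~$I$. In that case $(I,\Cod(I))\models\WKL_0$ (Kirby and Paris~\cite{kp}; see \cite[Section IX.3]{simpson}).

\subsection{Limit colorings}\label{sec:limit}

A $K_\ell$-free $\Delta^0_2$ graph is the limit of a computable $K_{\ell+1}$-free coloring of triples \cite[Lemma 1.3]{ps}. Applying this idea to pullbacks of finite graphs leads to the following weakening of $\BS_3$. It is a single first-order sentence, thanks to a universal $\Sigma_2$ formula.

\begin{statement}[Independent set principle]
$\ISP_\ell$ says that for each finite $K_\ell$-free graph $\Gamma$ and each total $\Sigma_2$-definable function $p$ from $\NN$ to the vertices of~$\Gamma$, there is a finite $\Gamma$-independent set $S$ such that $p(x)\in S$ for unboundedly many~$x$.
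\end{statement}

The passage from triples to pairs needs more care. Divide $\NN$ into consecutive intervals of growing length, and let $f(x,y,z)=1$ exactly when $x$ and $y$ lie in one interval and $z$ in a later one. Then $f$ is stable and $K_4$-free, but its limit graph has arbitrarily large cliques. So \cite[Lemma 1.2]{ps}, which asserts that such a limit is triangle-free, does not hold as stated. We therefore treat colorings of triples directly. This also gives a proof of the weakly low basis theorem of~\cite{ps} which avoids that lemma (Remark~\ref{rem:weakly-low}).

\subsection{Main contributions}

For $\ell\geq 4$, let $T_\ell$ be the first-order part of $\RCA_0+\BRT^3_{2,\ell}$. We identify a theory with its set of consequences.

\begin{theorem}\label{thm:main}
We have
\[
\BS_2\subsetneq T_4\subsetneq T_5\subsetneq T_6\subsetneq\cdots\subsetneq\BS_3,
\]
and each $T_\ell$ is incomparable with $\IS_2$.
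\end{theorem}

It follows that $\WKL_0+\IS^0_2+\RT^2_2$ does not prove $\BRT^3_{2,4}$.

\medskip
\emph{Separating sentences.} The independent set principles detect the bound exactly.

\begin{theorem}\label{thm:isp}
For $\ell,m\geq3$, the theory $\RCA_0+\BRT^3_{2,\ell+1}$ proves $\ISP_m$ if and only if $m\leq\ell$. The same holds over $\WKL_0$.
\end{theorem}

The negative half comes from a separation for pairs, which is invisible in $\omega$-models.

\begin{theorem}\label{thm:pairs}
For each $\ell\geq2$, $\WKL_0+\BRT^2_{2,\ell}\nvdash\BRT^2_{2,\ell+1}$.
\end{theorem}

Thus the statement that every infinite triangle-free graph has an infinite independent set is unprovable in $\WKL_0$, and is strictly weaker than $\BS^0_2$.

\medskip
\emph{Adding induction.} The first-order part stays outside the Kirby--Paris hierarchy when $\IS^0_2$ is added. It then lies strictly between $\IS_2$ and $\BS_3$, by Proposition~\ref{prop:not-is2}, Corollary~\ref{cor:bs3} and the next theorem.

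\begin{theorem}\label{thm:middle}
For each $\ell\geq4$, $\WKL_0+\IS^0_2+\BRT^3_{2,\ell}\nvdash\BS_3$. In particular, this theory proves neither $\RT^2$ nor $\BRT^3_2$.
\end{theorem}

Weak pigeonhole principles between $\IS_1$ and $\BS_2$ appeared earlier as consequences of randomness principles, in the work of Conidis and Slaman~\cite{cs} and of Belanger, Chong, Wang, Wong and Yang~\cite{bcwwy}. The idea of turning a Ramsey property of a definable cut into a first-order statement is taken from Ko{\l}odziejczyk, Kowalik and Yokoyama~\cite{kky}, who used it over $\RCA_0^*$.

All our separations use nonstandard models, so they do not address the question of~\cite{ps} on $\omega$-models. We also do not obtain an axiomatization of~$T_\ell$.

\section{An arithmetical consequence of $\BRT^3_{2,\ell}$}

We start with the lower bounds. We use the coding lemma of Chong and Mourad~\cite[Proposition 4]{cm} in the following form: if $(M,H)\models\BS^0_2$ and $X,Y$ are disjoint bounded $\Sigma_2(H)$-definable sets, then some $M$-finite set contains $X$ and is disjoint from~$Y$.

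\begin{proposition}\label{prop:lower}
For $\ell\geq3$, $\RCA_0+\BRT^3_{2,\ell+1}$ proves $\BS^0_2$ and $\ISP_\ell$.
\end{proposition}
\begin{proof}
Given $c:[\NN]^2\to2$, give color~1 to $x<y<z$ when $c(x,y)\neq c(x,z)$. This coloring is $K_4$-free, and on an independent set $c(x,y)$ depends only on~$x$. So $\RT^2_2$ holds, and hence so does $\BS^0_2$.

Let $\Gamma$ and $p$ be as in $\ISP_\ell$. By the limit lemma, $p(x)=\lim_s p_s(x)$ for a computable approximation whose values are vertices of~$\Gamma$. For $x<y<s$, let $f(x,y,s)=1$ if and only if $p_s(x)$ and $p_s(y)$ are adjacent. Then $f$ is $K_{\ell+1}$-free. Let $H$ be an infinite $f$-independent set. No two members of $X=p(H)$ are adjacent, so $X$ is disjoint from the set $Y$ of neighbors of its members. Both sets are bounded and $\Sigma_2(H)$. Take a finite set of vertices $S_0\supseteq X$ disjoint from~$Y$. The members of $S_0$ with no neighbor in $S_0$ form a finite independent set containing~$X$.
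\end{proof}

As in \cite[Section 5]{ps}, the next diagonalization relies on triangle-free graphs of large chromatic number.

\begin{proposition}\label{prop:not-is2}
$\IS_2\nvdash\ISP_3$.
\end{proposition}
\begin{proof}
By Paris and Kirby~\cite{pk}, there are a model $M\models\IS_2$ and a nonstandard $d\in M$ such that each element of $M$ is defined in $M$ by a standard $\Sigma_3$ formula with parameter~$d$. Work in~$M$. Mycielski's construction gives a finite triangle-free graph $\Gamma$ which is not covered by $d$ independent sets.

Write the $e$th $\Sigma_3$ formula with parameter $d$ as $\exists u\forall v\,\theta(e,S,u,v)$, with $\theta$ a $\Sigma_1$ formula. For $e<d$, let $S_{e,x}$ be the first coordinate of the least pair $\langle S,u\rangle\leq x$ satisfying $\forall v\leq x\,\theta(e,S,u,v)$, if there is one. Let $p(x)$ be the least vertex outside all those $S_{e,x}$ which code independent sets. The function $p$ is total and $\Sigma_2$.

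Any independent set $S\in M$ is defined by the $e$th formula for some standard~$e$. By $\IS_2$ there is a least pair satisfying $\forall v\,\theta$, and its first coordinate is~$S$. By $\BS_2$, the smaller pairs are all refuted by some stage. Hence $S_{e,x}=S$ and $p(x)\notin S$ for all large~$x$.
\end{proof}

\section{Ramsey trees}

This section contains the finite combinatorics common to our two constructions of cuts. Fix a countable nonstandard model $N$ of true arithmetic and a standard $\ell\geq2$. Until the end of Section~\ref{sec:triples}, graphs, trees and colorings are finite objects of $N$ unless stated otherwise.

Given a finite set $\Lambda$, a \emph{$\Lambda$-graph} is a linearly ordered $K_{\ell+1}$-free graph in which each edge carries one element of~$\Lambda$. Subgraphs are induced, and isomorphisms preserve the order and the edge labels. The Ne\v{s}et\v{r}il--R\"odl theorem~\cite{nr} states that for all $\Lambda$-graphs $A,B$ and each $c$, there is a $\Lambda$-graph $C$ such that any $c$-coloring of the copies of $A$ in $C$ is constant inside some copy of~$B$.

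\begin{definition}
A $\Lambda$-graph is \emph{$(v,0)$-rich} if it contains a copy of each $\Lambda$-graph with at most $v$ vertices. It is \emph{$(v,r+1)$-rich} if, for each coloring of its subgraphs of size at most~3 with $2^{2^v}$ colors, it has a $(v,r)$-rich subgraph in which the color depends only on the isomorphism type.
\end{definition}

Richness passes to larger graphs, so $(v,r+1)$-rich graphs are $(v,r)$-rich. By the Ne\v{s}et\v{r}il--R\"odl theorem, $(v,r)$-rich graphs exist, and the least one is computable from $\Lambda$, $v$ and~$r$.

\begin{definition}
Let $n$ be nonstandard and $|\Lambda|\leq4^n$. A \emph{Ramsey tree of rank~$r$} is an ordered rooted tree with the following properties.
\begin{itemize}
\item[(1)] Its leaves all have the same depth, which is at most $2n$.
\item[(2)] Its nodes are numbers $\geq2^n$, which increase in preorder. Each child of $v$ is at least the number of children of~$v$.
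\item[(3)] Each level but the last consists either of \emph{binary nodes}, which have two children, or of \emph{graph nodes} $v$, whose children form a $(v,r)$-rich $\Lambda$-graph.
\end{itemize}
\end{definition}

The nodes \emph{below} $v$ are $v$ and its descendants, and $J(v)$ is the least interval containing them. The \emph{meet} of a set of leaves is their deepest common ancestor. A \emph{subtree} of $P$ is a subset of $P$ which is a Ramsey tree for the inherited structure. That is, leaves, binary nodes and graph nodes keep their kinds, the new children of $v$ lie below distinct old children, and they inherit their $\Lambda$-graph from those children. A \emph{thinning} is a subtree obtained by deleting some children of graph nodes, together with their descendants.

The \emph{shape} of a set of leaves is the isomorphism type of the ordered tree formed by these leaves and their ancestors, including the turns taken at binary nodes and the $\Lambda$-graphs induced at graph nodes. The shape of one leaf amounts to its sequence of turns. The number of shapes of sets of at most three leaves is bounded by a standard power of~$2^n$.

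\subsection{Canonical colorings}

A family of colorings $(c_w)$ indexed by nodes is \emph{small} if, for some standard~$k$, each $c_w$ has at most $2^{w^k}$ colors. The next proof stabilizes the parts of a tuple one at a time, in the manner of the grouping arguments of Patey and Yokoyama~\cite{py} and of Ko{\l}odziejczyk and Yokoyama~\cite{ky}.

\begin{lemma}\label{lem:canonical}
Let $p\in\{1,2,3\}$ and let $P$ be a Ramsey tree of nonstandard rank. Let $(c_w)_{w\in P}$ be a small family, where $c_w$ colors the sets of at most $p$ leaves below~$w$. Then $P$ has a thinning of nonstandard rank on which each $c_w$ depends only on the shape.
\end{lemma}
\begin{proof}
We use induction on~$p$. Each step lowers the rank by a standard amount. Let $C_v$ be the product of the colorings $c_w$ such that $v$ is below~$w$. The family $(C_v)$ is small.

For $p=1$, proceed from the leaves to the root, and ensure at each $v$ that $C_v$ depends only on the shape. There is nothing to do at a leaf or a binary node. At a graph node~$v$, each child determines a function from shapes to values of~$C_v$. There are fewer than $2^{2^v}$ such functions, so we can keep a rich set of children with a common function.

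Let $p\geq2$. The induction hypothesis takes care of sets of fewer than $p$ leaves. A set of $p$ leaves with meet $v$ splits into at least two \emph{parts}, according to the children of~$v$. Call the tree \emph{$i$-good} if, for each~$v$, the value of $C_v$ on such a set does not change when any of its last $i$ parts is replaced by a set of the same shape below the same child. The tree is trivially 0-good.

Suppose it is $i$-good. Let $w$ be a child of $v$ and let $Y$ be a set of fewer than $p$ leaves below~$w$. Color $Y$ by the function
\[
(X,Z)\longmapsto C_v(X\cup Y\cup Z).
\]
Here $X$ lies below earlier siblings of~$w$, the set $Z$ consists of exactly $i$ parts below later siblings, and the union has size $p$ and meet~$v$. We have $X\subseteq[0,w)$. By $i$-goodness, $Z$ matters only through its $i$ siblings and $i$ shapes, and $w$ has fewer than $w$ siblings. Hence these colorings form a small family. The induction hypothesis gives an $(i+1)$-good thinning.

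After $p$ rounds, the value of $C_v$ on a set with meet $v$ depends only on the children involved and the shapes of the parts. At each graph node, color each set of at most $p$ children by the resulting function of the shapes, and apply richness. Now the restriction of $c_w$ to $p$-sets with meet $v$ is a function $F_{w,v}$ of the shape.

Finally, color each leaf $y$ below $w$ by the list of the $F_{w,v}$, for $v$ on the path from $w$ to~$y$, and apply the case $p=1$. If two $p$-sets below $w$ have the same shape, then their first leaves have the same shape and their meets $v,v'$ have the same depth. So $F_{w,v}=F_{w,v'}$, and $c_w$ agrees on the two sets.
\end{proof}

\subsection{Generic cuts}

Let $\T$ be a Ramsey tree. Consider a notion of forcing whose conditions are certain subtrees of $\T$ of nonstandard rank and height, ordered by inclusion. Assume that the root of each condition is a graph node, and that the part of a condition below any node of depth~2 is again a condition. Intervals $J(v)$ are always computed in~$\T$.

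Since $N$ is countable, there are sufficiently generic sequences $P_0\supseteq P_1\supseteq\cdots$. If $v_i$ is the root of~$P_i$, we call $K=\bigcup_i[0,v_i)$ a \emph{generic cut}. Observe that $K\subseteq[0,v_i)\cup J(v_i)$ for each~$i$.

\begin{lemma}\label{lem:generic}
A generic cut $K$ is a proper semiregular cut, and the leaves of each $P_i$ are cofinal in~$K$.
\end{lemma}
\begin{proof}
If we pass to the last node of depth~2 of a condition, then a leaf of that condition lies between the old root and the new one. Such extensions are dense. So $K$ is a cut, and the leaves of each $P_i$ are cofinal in it. If a set $E$ has fewer than $v$ elements, where $v$ is the current root, then $E$ misses $J(w)$ for some $w$ of depth~2, since there are at least $v$ such intervals and they are disjoint. Passing to $w$ ensures that $E$ is not cofinal in~$K$.
\end{proof}

\section{The hierarchy for pairs}\label{sec:pairs}

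Call a proper cut $I$ of $N$ an \emph{$\ell$-cut} if each $N$-finite $K_\ell$-free graph whose vertex set is cofinal in $I$ has an $N$-finite independent set which is cofinal in~$I$. Our aim here is the following result, from which Theorem~\ref{thm:pairs} follows.

\begin{theorem}\label{thm:cut}
There is a semiregular $\ell$-cut which is not an $(\ell+1)$-cut.
\end{theorem}

\step{The tree.}
Let $\mu(x)$ be the least $y>x$ such that whenever a $\Sigma_1$ formula with code at most $x$ holds of a parameter at most~$x$, it has a witness less than~$y$. For nonstandard~$x$, $\mu(x)$ exceeds the value at $x$ of each standard total computable function.

Fix a nonstandard $n$, and let $\Lambda$ be the set of ordered pairs of distinct binary strings of length~$n$. Build a Ramsey tree $\T$ of height $2n$ and rank $n$ in preorder. Its successive nodes are $\mu(n),\mu(\mu(n)),\dots$. A node $v$ of even depth less than $2n$ is a graph node whose children form the least $(v,n)$-rich $\Lambda$-graph. Nodes of odd depth are binary. The \emph{label} $\lambda(y)$ of a leaf $y$ is its sequence of $n$ turns in~$\T$.

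\step{Notion of forcing.}
A condition is a subtree of $\T$ of nonstandard rank and nonstandard even height, whose inner levels alternate between graph nodes and binary nodes, starting with a graph node.

\step{Independent sets.}
We first deal with $K_\ell$-free graphs. The argument is a finite form of Mycielski's construction of perfect independent sets~\cite{mycielski}, followed by overspill.

\begin{lemma}\label{lem:independent}
Let $g$ be a $K_\ell$-free graph on the leaves of~$\T$. Each condition has an extension whose leaves are $g$-independent.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:canonical}, pass to a condition $P$ on which adjacency depends only on the shape. Let $2j$ be its height and $r$ its rank. The \emph{position} of a node is the sequence of turns leading to it in~$P$. We define graphs on the set $\{0,1\}^j$ of positions of leaves.

Join $\alpha$ and $\beta$ in $G_*$ if they are the positions of adjacent leaves whose meet is a binary node. The leaves reached by always taking the first child at graph nodes form a copy of $G_*$ in~$g$. So $G_*$ is $K_\ell$-free.

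Write $\alpha\to_i\beta$ if $\alpha$ and $\beta$ are the positions of adjacent leaves $y<y'$ whose meet has depth~$2i$. Let $G_i$ be the symmetrization of this relation.

\step{Claim 1.} The graph $G_i$ has no loop and no clique of size $2^\ell$.

Otherwise there are $\alpha_1,\dots,\alpha_\ell$, possibly equal, with $\alpha_a\to_i\alpha_b$ whenever $a<b$, because a tournament on $2^\ell$ vertices has a transitive subtournament of size~$\ell$. These strings agree on their first $i$ bits. For each $a<b$, a witnessing pair of leaves determines a two-element $\Lambda$-graph at its meet. Together these define a $\Lambda$-graph on $\{1,\dots,\ell\}$, since a graph on $\ell$ vertices cannot contain $K_{\ell+1}$. Find a copy of it among the children of a graph node at position $\alpha_1{\upharpoonright}i$. Below the $a$th child of the copy, pick a leaf at position~$\alpha_a$. These leaves form a $g$-clique of size~$\ell$, a contradiction.

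\medskip
Say that $D\subseteq\{0,1\}^j$ is \emph{dense above} a standard string $\gamma$ if each standard extension of $\gamma$ has an extension in~$D$. Say that $D$ is \emph{nowhere dense} if it is dense above no standard string. A set dense above $\gamma$ is not covered by a standard finite number of nowhere dense sets.

\step{Claim 2.} Let $D$ be dense above $\gamma$, and let $G$ be a graph on $D$ whose cliques have a standard bound. There are a standard $\delta\succeq\gamma$ and a set $D'\subseteq D$ of extensions of~$\delta$, dense above~$\delta$, such that each member of $D'$ has a nowhere dense set of neighbors in~$D'$.

Start with the extensions of $\gamma$ in~$D$. If some member of the current set has neighbors in it which are dense above a standard string, which we may take to extend the current string, keep only the neighbors extending it. Each such step lowers the clique number, so the process stops.

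\medskip
Fix a standard $s\geq1$. Apply Claim~2 to $G_*$ to obtain a string $\gamma_\emptyset$ and a set~$D_\emptyset$. Given $\gamma_\tau$ and $D_\tau$ with $|\tau|<s$, apply Claim~2 to $G_{|\gamma_\tau|}$ on $D_\tau$ to obtain $\delta_\tau$ and~$D'_\tau$. For $e<2$, let $\gamma_{\tau e}=\delta_\tau e$, and let $D_{\tau e}$ be the set of extensions of $\gamma_{\tau e}$ in~$D'_\tau$. Now choose $\alpha_\rho\in D_\rho$ for $\rho\in\{0,1\}^s$, one at a time. Require that for $\rho\neq\rho'$, the strings $\alpha_\rho$ and $\alpha_{\rho'}$ are adjacent neither in $G_*$ nor in any $G_{|\gamma_\tau|}$ with $\tau$ a common prefix of $\rho$ and~$\rho'$. Each choice has to avoid only a standard finite number of nowhere dense sets.

Select a subtree of $P$ as follows. Its root is a graph node at position~$\gamma_\emptyset$. Below each child of a selected graph node at position~$\gamma_\tau$, select one binary node at position~$\delta_\tau$. If $|\tau|+1<s$, select its two children. Otherwise select two leaves below it, at positions $\alpha_{\tau0}$ and~$\alpha_{\tau1}$. This subtree has height $2s$ and rank~$r$. Its leaves are independent, by the choice of the $\alpha_\rho$ and the absence of loops. As $s$ was an arbitrary standard number, overspill gives an alternating subtree of rank $r$ and nonstandard height with independent leaves.
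\end{proof}

\step{A graph without independent sets.}
Define a graph $\Gamma$ on the leaves of~$\T$. Two leaves $y<y'$ are adjacent if their meet is a graph node, and the two children leading to $y$ and $y'$ form an edge carrying $(\lambda(y),\lambda(y'))$. In particular, adjacent leaves have distinct labels.

\begin{lemma}\label{lem:gamma}
The graph $\Gamma$ is $K_{\ell+1}$-free. For each $\Gamma$-independent set~$S$, each condition has an extension whose root $w$ satisfies $J(w)\cap S=\emptyset$.
\end{lemma}
\begin{proof}
The meet $v$ of a clique of size at least~2 is a graph node. Suppose two members $y,y'$ lie below the same child of~$v$, and let $z$ be a member below another child. The edge between these children determines both $\lambda(y)$ and $\lambda(y')$. So these labels are equal, although $y$ and $y'$ are adjacent. Thus the clique injects into a clique of a $\Lambda$-graph, and has size at most~$\ell$.

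Let $P$ be a condition. Each child $q$ of its root has two children $q_0,q_1$ in~$P$. Suppose that $S$ has an element $y_{q,e}$ in every $J(q_e)$. The labels of $y_{q,0}$ and $y_{q,1}$ differ, since $q$ is a binary node. By richness, the pair of these labels takes a constant value $(\alpha,\beta)\in\Lambda$ on a rich set of children. That set contains an edge $q<q'$ carrying $(\alpha,\beta)$. Then $y_{q,0}$ and $y_{q',1}$ are adjacent, a contradiction. So some $J(q_e)$ misses~$S$, and we pass to the part of $P$ below~$q_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Let $K$ be a generic cut. It is semiregular, and the vertices of $\Gamma$ are cofinal in it. By Lemma~\ref{lem:gamma}, it is not an $(\ell+1)$-cut.

Let $\Delta$ be a $K_\ell$-free graph whose vertices are cofinal in~$K$. Send each leaf $y$ to the least vertex $\geq y$, or to the last vertex if there is none. The pullback of $\Delta$ is $K_\ell$-free. By Lemma~\ref{lem:independent}, the leaves of some $P_i$ are independent for it. Their image is $\Delta$-independent and cofinal in~$K$.
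\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $K$ and $\Gamma$ be as above, so that $(K,\Cod(K))\models\WKL_0$. By overspill, each $K_\ell$-free graph in $\Cod(K)$ is the trace of an $N$-finite $K_\ell$-free graph. Hence $\BRT^2_{2,\ell}$ holds. Likewise, each $\Gamma$-independent set in $\Cod(K)$ is the trace of an $N$-finite one, and so is bounded in~$K$. Hence the trace of $\Gamma$ refutes $\BRT^2_{2,\ell+1}$.
\end{proof}

\section{The hierarchy for triples}\label{sec:triples}

We now realize any $\ell$-cut as a $\Sigma_2$-definable cut in a model of $\BRT^3_{2,\ell+1}$. Its Ramsey properties then become first-order properties of that model.

\begin{theorem}\label{thm:lift}
Let $I$ be an $\ell$-cut and let $n>I$. There is a semiregular cut $M$ containing $n$ such that $(M,\Cod(M))\models\BRT^3_{2,\ell+1}$, and such that some increasing cofinal sequence $(a_i)_{i\in I}$ is $\Sigma_2$-definable in~$M$.
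\end{theorem}
\begin{proof}
Take $\Lambda=\emptyset$. By the finite Ramsey theorem, there is a primitive recursive function $\rho(v,n)>v$ such that the edgeless graph with $\rho(v,n)$ vertices is $(v,n)$-rich. Let $\T$ be the tree of height $n$ with root~$2^n$ in which each inner node $v$ is a graph node with $\rho(v,n)$ children, and in which the successor of any node $v$ in preorder is $\rho(v,n)$. This is a Ramsey tree of rank~$n$.

\step{Notion of forcing.}
A condition is a subtree $P$ of nonstandard rank such that inner nodes on the same level of $P$ have the same depth in~$\T$, and such that the set $S(P)$ of these depths is cofinal in~$I$. In this proof, depths are measured in~$\T$. Let $M$ be a generic cut. It is semiregular and contains~$n$.

\step{Solving an instance.}
Let $f$ be a $K_{\ell+1}$-free coloring of the triples of $[0,\max\T]$. We show that the conditions with $f$-independent leaves are dense. By Lemma~\ref{lem:canonical}, any condition has a thinning $P$ on which
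\[
f(x,y,z)=F(s,t)\qquad(x<y<z),
\]
where $s$ is the depth of the meet of $x,y$ and $t$ is that of the meet of~$y,z$. Taking $\ell+1$ leaves below distinct children of one node, we see that $F(s,s)=0$.

For $s<t$ in $S(P)$, join $s$ and $t$ in a graph $\Delta_0$ if $F(s,t)=1$, and in a graph $\Delta_1$ if $F(t,s)=1$. Given $s_1<\dots<s_\ell$ in~$S(P)$, there are leaves $x_1<\dots<x_{\ell+1}$ such that the meet of $x_a$ and $x_b$ has depth $s_a$ whenever $a<b$. If the $s_a$ formed a clique of~$\Delta_0$, these leaves would form an $f$-clique. So $\Delta_0$ is $K_\ell$-free. By the mirror-image argument, so is~$\Delta_1$.

Using twice that $I$ is an $\ell$-cut, we get a set $S'\subseteq S(P)$ which is cofinal in $I$ and independent in both graphs. Select a node of $P$ of depth $\min S'$. Below each child of a selected node, select one node whose depth is the next element of~$S'$, or one leaf if $S'$ is exhausted. The result is a condition with $f$-independent leaves.

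By overspill, and padding with color~0, each instance of $\BRT^3_{2,\ell+1}$ in $\Cod(M)$ is the trace of such an~$f$. By Lemma~\ref{lem:generic}, it has a solution in $\Cod(M)$.

\step{Defining the cut.}
The depths of the roots of the generic sequence lie in~$I$, and by genericity they are cofinal in~$I$. For $i\in I$, let $a_i$ be the node of depth $i$ which is an ancestor of almost all these roots. It is the largest node in $M$ of depth at most~$i$. For $i\in M\setminus I$ there is no such largest node, because the roots are cofinal in~$M$. The relation ``$v$ is a node of depth at most $i$'' is primitive recursive in $n$, $v$ and~$i$, so it is $\Delta_1$ in $M$ with the same meaning as in~$N$. Thus $i\mapsto a_i$ is $\Sigma_2$-definable in $M$ and has domain~$I$.
\end{proof}

\begin{corollary}\label{cor:model}
For $\ell\geq3$, there is a model of $\WKL_0+\BRT^3_{2,\ell+1}$ in which both $\IS_2$ and $\ISP_{\ell+1}$ fail.
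\end{corollary}
\begin{proof}
Let $I$ be an $\ell$-cut, and let $\Gamma$ witness that it is not an $(\ell+1)$-cut. Apply Theorem~\ref{thm:lift} with $n$ above $I$ and above the code of~$\Gamma$. Then $I$ is a proper $\Sigma_2$-definable cut of~$M$, so $\IS_2$ fails. Let $p(x)$ be the least vertex $i\in I$ of $\Gamma$ with $a_i\geq x$. This function is total and $\Sigma_2$-definable in~$M$. Any set containing $p(x)$ for unboundedly many $x$ is cofinal in~$I$, so no finite such set is independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isp}]
Clearly $\ISP_{m+1}$ implies $\ISP_m$. Now apply Proposition~\ref{prop:lower} and Corollary~\ref{cor:model}.
\end{proof}

\section{Upper bounds in models of $\IS_2$}

It remains to prove that $T_\ell\subseteq\BS_3$, and to prove Theorem~\ref{thm:middle}. For both, we build solutions whose jumps belong to a given model of $\BRT^2_{2,\ell}$.

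Let $(M,\X)\models\WKL_0$. A set $Z\in\X$ is \emph{$\X$-low} if each $\Sigma_1(Z)$-definable subset of $M$ belongs to~$\X$. In that case $(M,Z)\models\IS^0_2$. We need one auxiliary principle.

\begin{statement}[Few traces]
$\FT_\ell$ is the following assertion. Let $a_0<a_1<\cdots$, let $B_s\subseteq(a_s,a_{s+1}]$ be nonempty, and let $t_s\subseteq[0,a_s]$. Suppose that the graph joining each $x\in t_s\cap B_r$ to all of~$B_s$, for $r<s$, is $K_\ell$-free. Then there is an infinite set $H$ such that for each $r\in H$, the sets $t_s\cap B_r$ with $r<s\in H$ take at most $a_r+1$ values.
\end{statement}

\begin{theorem}\label{thm:inversion}
Let $M$ be countable, let $(M,\X)\models\WKL_0+\BRT^2_{2,\ell}+\FT_\ell$, and let $Z$ be $\X$-low. There is a family $\Y$ of $\X$-low sets, containing~$Z$, such that $(M,\Y)\models\WKL_0+\IS^0_2+\BRT^3_{2,\ell+1}$.
\end{theorem}

\subsection{Low solutions}

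We adapt the first-jump control of Cholak, Jockusch and Slaman~\cite{cjs}. As in \cite[Section 3.2]{ps}, a $\Pi_1$ fact is forced by promising that the rest of the solution is independent in an auxiliary graph. Here these graphs may have unbounded cliques, so a promise may conflict with later steps. The main point is that the conflicts themselves form a $K_\ell$-free graph. In this subsection, finite means $M$-finite.

\begin{proposition}\label{prop:low}
Under the hypotheses of Theorem~\ref{thm:inversion}, each $Z$-computable $K_{\ell+1}$-free coloring $f:[M]^3\to2$ has an infinite independent set $G^*$ such that $Z\oplus G^*$ is $\X$-low.
\end{proposition}
\begin{proof}
Since $(M,Z)\models\BS^0_2$, the formalized low basis theorem gives a set $W$ whose jump is $\Delta_2(Z)$ and whose columns $W_i$ form a model $(M,\Sc)$ of $\WKL_0$ containing $Z$ (see \cite[Theorem I.3.8]{hp}, \cite[Lemma 3.2]{fkwy} and \cite[Section 2]{iy}). The set $W$ is $\X$-low.

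Consider the tree of binary strings $\tau$ for which some $y>|\tau|$ satisfies $y\in W_i\leftrightarrow\tau(i)=1$ for all $i<|\tau|$. It is infinite and $\Sigma_1(W)$, so it has a path in~$\X$. Let $\U$ be the family of columns to which this path assigns~1. Its members are infinite. By $\BS_2(W)$, the terms of any finite sequence of sets in $\Sc$ have indices below a common bound. It follows that $\U$ is closed under intersections of such sequences, and contains exactly one part of each finite partition in $\Sc$ of a member of~$\U$. Equality with a column is $\Pi_1(W)$, so membership in $\U$ is uniformly $\Delta^0_1$ in $(M,\X)$ for sets of $\Sc$ given by $W$-computable indices. In particular, $\X$ contains the graph $g$ defined by
\[
g(x,y)=1\iff\{z>y:f(x,y,z)=1\}\in\U\qquad(x<y).
\]

Fix a $Z$-computable predicate $\varphi_e(F)$ of finite sets, preserved under end extension, such that for infinite $G\in\X$, the $e$th $\Sigma_1$ sentence about $Z\oplus G$ holds if and only if $\varphi_e$ holds of an initial segment of~$G$.

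\step{Conditions and tests.}
A \emph{condition} is a triple $(a,R,\vec u)$, where $R\in\U$, $\min R>a$, and $\vec u=(u_i)_{i<k}\in\Sc$ is a finite sequence of graphs on~$M$. The \emph{type} of $y\in R$ consists of the set of $g$-neighbors of $y$ in $[0,a]$ and the set of $i<k$ such that the $u_i$-neighborhood of $y$ is in~$\U$.

The \emph{tests} of the condition are the following statements about a set $Y$ and a graph~$u$. Here $\sigma\subseteq[0,a]$, $e\leq a$, $1\leq m\leq\ell$ and $L\subseteq[0,k)$.
\begin{itemize}
\item[(A)] Some nonempty finite $E\subseteq Y$ is independent for $u$ and for all $u_i$ with $i\in L$, and satisfies $\varphi_e(\sigma\cup E)$.
\item[(B)] Some $m$-element subset of $Y$ is a clique for~$f$, for~$u$, and for all $u_i$ with $i\in L$.
\end{itemize}
There are finitely many tests, and each is existential.

\begin{lemma}\label{lem:step}
For each condition $(a,R,\vec u)$, there are a condition $(a',R',\vec u\,')$ with $a'>a$, $R'\subseteq R$ and $\vec u\,'$ extending~$\vec u$, and a set $B\subseteq R\cap(a,a']$, with the following properties.
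\begin{itemize}
\item[(i)] All members of $B$ have the same type.
\item[(ii)] Let $z\in R'$. For $x<y\leq a'$, we have $f(x,y,z)=g(x,y)$. For $y\leq a'$ and $i<k$, $z$ is a $u_i$-neighbor of $y$ if and only if the $u_i$-neighborhood of $y$ is in~$\U$.
\item[(iii)] For each coloring $\chi$ of $B$ with $2^{a+1}$ colors, there are a nonempty color class $B^\chi$ and a graph $u^\chi$ of $\vec u\,'$ such that each test of $(a,R,\vec u)$ which is true of $(R',u^\chi)$ is true of $(B^\chi,g)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $C$ be the finite set of pairs $(\tau,c)$, where $\tau$ is a possible type and $c<2^{a+1}$. Let $\Theta$ be a set of pairs consisting of a member of $C$ and a test. Consider the tree whose level $x$ consists of all colorings $p:R\cap[0,x]\to C$ and graphs $\gamma$ on $R\cap[0,x]$ such that, for each $(\kappa,\theta)\in\Theta$, the test $\theta$ is false of $(p^{-1}(\kappa),\gamma)$. There are finitely many such trees. By strong $\Sigma^0_1$-collection, there is $a'>a$ such that those which reach level $a'$ are infinite. One application of weak K\"onig's lemma in $\Sc$ gives a path through each of them.

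Let $\chi$ be a coloring of $R\cap[0,a']$ with $2^{a+1}$ colors. Let $p(y)$ consist of the type of $y$ and of~$\chi(y)$, and let $\Theta$ record all tests which are false for $p$ and~$g$. The corresponding tree reaches level~$a'$. Its path consists of a coloring $p_\chi:R\to C$ and a graph~$u_\chi$. Let $(\tau_\chi,c_\chi)$ be the color whose $p_\chi$-class $R_\chi$ is in~$\U$. By the choice of~$\Theta$, each test true of $(R_\chi,u_\chi)$ is true of $(p^{-1}(\tau_\chi,c_\chi),g)$. In particular, $p^{-1}(\tau_\chi,c_\chi)$ is nonempty, by test (B) with $m=1$.

Let $B_\tau$ be the set of members of $R\cap[0,a']$ of type~$\tau$. For some~$\tau$, every coloring of $B_\tau$ extends to a $\chi$ with $\tau_\chi=\tau$. Otherwise, the union $\chi$ of a counterexample for each type would leave no possible value for~$\tau_\chi$. Take $B=B_\tau$. Append all the $u_\chi$ to~$\vec u$, and let $R'$ consist of the $z>a'$ which lie in all the $R_\chi$ and satisfy~(ii). Then $R'\in\U$, and (i)--(iii) hold.
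\end{proof}

\step{Construction.}
Represent conditions by column indices. Being a condition, and the conclusion of Lemma~\ref{lem:step}, are then $\Delta^0_1$ in $(M,\X)$. By recursion in $(M,\X)$, we obtain conditions $(a_s,R_s,\vec u_s)$ and sets~$B_s$, for $s\in M$. Let $t_s$ be the common set of $g$-neighbors in $[0,a_s]$ of the members of~$B_s$.

Suppose that $\ell$ points from distinct sets $B_s$ form a $g$-clique. By~(ii), they form an $f$-clique together with any point of a later reservoir, which is impossible. So $\FT_\ell$ applies. Let $H_0$ be a solution. By weak K\"onig's lemma in~$\X$, there is a sequence of colorings $\chi_r$ of $B_r$ with $2^{a_r+1}$ colors, for $r\in H_0$, such that points of the same color belong to the same sets $t_s$ with $r<s\in H_0$. Let $B^*_r$ and $h_r$ be the class and the graph which (iii) provides for~$\chi_r$.

Define two graphs on~$H_0$. For $r<s$, either all or none of the pairs in $B^*_r\times B^*_s$ are $g$-edges. In the first case, join $r$ and $s$ in~$\Delta_0$. We have just seen that $\Delta_0$ is $K_\ell$-free. Join $r<s$ in $\Delta_1$ if the members of $B_s$ have their $h_r$-neighborhoods in~$\U$. This is well defined by~(i).

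\step{Claim.} The graph $\Delta_1$ is $K_\ell$-free.

Suppose that $s_1<\dots<s_\ell$ is a clique. Put $Q_0=R_0$ and $Q_j=R_{s_j+1}$. We show by induction on $j\leq\ell$ that $Q_j$ has no subset of size $\ell+1-j$ which is a clique for $f,h_{s_1},\dots,h_{s_j}$. For $j=0$, this is the hypothesis on~$f$. Suppose that it holds for $j$ and fails for $j+1$. By (iii) and test~(B), there is a set $E\subseteq B^*_{s_{j+1}}$ of size $\ell-j$ which is a clique for $f,g,h_{s_1},\dots,h_{s_j}$. Let $z\in Q_{j+1}$. By (ii) and the definition of~$\Delta_1$, the set $E\cup\{z\}\subseteq Q_j$ is a clique for $f,h_{s_1},\dots,h_{s_j}$, a contradiction. The case $j=\ell$ says that $Q_\ell$ is empty, which is absurd. The claim follows.

\medskip
Two applications of $\BRT^2_{2,\ell}$ in $\X$ give an infinite $H\subseteq H_0$ which is independent in $\Delta_0$ and~$\Delta_1$. Define $G\in\X$ by recursion along~$H$. At $s\in H$, let $\sigma\subseteq[0,a_s]$ be the part of $G$ already built.
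\begin{itemize}
\item If $s$ has index $2e$ in~$H$, add $\min B^*_s$ to~$G$.
\item If $s$ has index $2e+1$, look for a nonempty $E\subseteq B^*_s$ which is independent for $g$ and for all $h_r$ with $r\in H$ and $r<s$, and which satisfies $\varphi_e(\sigma\cup E)$. Add the least such $E$ if there is one. Otherwise add nothing.
\end{itemize}

\step{Verification.}
The set $G$ is infinite. It is $g$-independent because $H$ is independent in~$\Delta_0$. For $r\leq s$ in~$H$, the set $G\setminus[0,a_{s+1}]\subseteq R_{s+1}$ is $h_r$-independent. Indeed, each added piece is $h_r$-independent, and there are no $h_r$-edges between pieces, by (ii) and the independence of $H$ in~$\Delta_1$.

Consider the step $s$ of index $2e+1$, and note that $e\leq a_s$. If it adds a set, then the $e$th $\Sigma_1$ sentence holds of $Z\oplus G$. If it does not, then the corresponding test (A) is false of $(B^*_s,g)$, hence of $(R_{s+1},h_s)$. By the previous paragraph, the sentence then fails. Thus $Z\oplus G$ is $\X$-low.

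Finally, by~(ii), for each finite $F\subseteq G$, all large $z\in G$ satisfy $f(x,y,z)=0$ for all $x<y$ in~$F$. So a greedy $(Z\oplus G)$-computable recursion yields an infinite $f$-independent set $G^*\subseteq G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inversion}]
Build $\X$-low sets $Z=Z_0\leq_T Z_1\leq_T\cdots$ in $\omega$ steps. At even steps, replace $Z_i$ by a set $W$ as at the start of the last proof. At odd steps, apply Proposition~\ref{prop:low}, arranging that each instance computable from some $Z_i$ is eventually solved. Let $\Y$ consist of the sets which are $\Delta_1(Z_i)$ for some~$i$.
\end{proof}

\subsection{Conservation over $\BS^0_3$}

The next lemma is the usual proof of $\BRT^2_{2,\ell}$ from $\BS^0_2$, with blocks in place of vertices.

\begin{lemma}\label{lem:bs2}
For each standard $\ell\geq2$, $\RCA_0+\BS^0_2$ proves $\FT_\ell$ and $\BRT^2_{2,\ell}$.
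\end{lemma}
\begin{proof}
In the notation of $\FT_\ell$, let $H_0$ be an infinite set of indices over which the graph is $K_\ell$-free. We find an infinite $H\subseteq H_0$ such that $t_s\cap B_r=\emptyset$ for all $r<s$ in~$H$. Use external induction on~$\ell$, the case $\ell=2$ being trivial. Suppose some $x\in B_r$ with $r\in H_0$ lies in $t_s$ for infinitely many $s\in H_0$. The graph is $K_{\ell-1}$-free over those~$s$, and we apply the induction hypothesis. Otherwise, $\BS^0_2$ allows us to construct $H$ greedily. Taking singletons for the blocks gives $\BRT^2_{2,\ell}$.
\end{proof}

\begin{corollary}\label{cor:bs3}
For each standard $\ell$, every $\Pi^1_1$ consequence of $\WKL_0+\IS^0_2+\BRT^3_{2,\ell+1}$ is provable in $\RCA_0+\BS^0_3$, and every first-order consequence is provable in $\BS_3$.
\end{corollary}
\begin{proof}
Let $(M,Z)\models\BS^0_3$ be countable. The $\Delta_2(Z)$-definable sets form a model of $\RCA_0+\BS^0_2$. By H\'ajek~\cite{hajek}, it extends to a model $(M,\X)$ of $\WKL_0+\BS^0_2$. The set $Z$ is $\X$-low. Lemma~\ref{lem:bs2} and Theorem~\ref{thm:inversion} give a model of the stated theory which contains $Z$ and has first-order universe~$M$.
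\end{proof}

\begin{remark}\label{rem:weakly-low}
Let $M=\omega$ and let $P$ be of PA degree over~$Z'$. Then $P$ bounds a Scott ideal $\X$ containing~$Z'$. By Lemma~\ref{lem:bs2} and Proposition~\ref{prop:low}, each $Z$-computable instance of $\BRT^3_2$ has a solution $G^*$ with $(Z\oplus G^*)'\leq_T P$. This is \cite[Theorem 1.6]{ps}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:lower} and Corollary~\ref{cor:bs3} give $\BS_2\subseteq T_\ell\subseteq\BS_3$. Theorem~\ref{thm:isp} gives $T_\ell\subsetneq T_{\ell+1}$. Each $T_\ell$ contains $\ISP_3$, which is unprovable in $\IS_2$ by Proposition~\ref{prop:not-is2}. No $T_\ell$ contains $\IS_2$, by Corollary~\ref{cor:model}. In particular, the outer inclusions are strict.
\end{proof}

\subsection{$\IS^0_2+\BRT^3_{2,\ell}$ does not imply $\BS_3$}

We return to the tree $\T$ and the forcing of Section~\ref{sec:pairs}.

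\begin{lemma}\label{lem:ft}
If $K$ is a generic cut for this forcing, then $(K,\Cod(K))\models\FT_\ell$.
\end{lemma}
\begin{proof}
An instance gives an $N$-finite set $A$ whose trace on $K$ is $\{a_s:s\in K\}$, and an $N$-finite family $(t(a))_{a\in A}$ with $t(a_s)=t_s$. Write $a^+$ for the successor of $a$ in~$A$. It suffices to find an $N$-finite $H\subseteq A$, cofinal in~$K$, such that for each $a\in H\cap K$, the sets $t(b)\cap[0,a^+]$ with $a<b\in H$ take at most $a$ values. For any $A$ and~$t$, we show that each condition $P$ has an extension which either provides such an $H$ or prevents $A$ from being cofinal.

Let $2j$ be the height of~$P$, and consider its nodes $w$ of depth $2\lfloor j/2\rfloor$. If some $J(w)$ contains at most one element of~$A$, pass to the part of $P$ below~$w$. Otherwise, replace the part below each $w$ by a single leaf~$y$, and choose $a(y)\in A$ such that $a(y)$ and $a(y)^+$ lie in~$J(w)$. The result is a condition. By Lemma~\ref{lem:canonical}, thin it so that for each node~$v$, the set $t(a(y))\cap[0,v)$ depends only on the turns of~$y$, for $y$ below~$v$. Let $H$ be the set of $a(y)$ for the remaining leaves. If $y<y'<y''$ are leaves, then $y<a(y')<y''$. So $H$ is cofinal in~$K$.

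Fix a leaf~$y$, coming from the node~$w$. Each later leaf $y'$ lies below a node $v$ which is a later sibling of $y$ or of an ancestor of~$y$. Since $v>\max J(w)\geq a(y)^+$, the set $t(a(y'))\cap[0,a(y)^+]$ is determined by $v$ and the turns of~$y'$. There are at most $2n\cdot2^n\cdot c$ possibilities, where $c$ bounds the numbers of children of the proper ancestors of~$w$. By the growth of~$\mu$, this number is less than $w\leq a(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:middle}]
We prove the assertion for $\BRT^3_{2,\ell+1}$, where $\ell\geq3$. Let $K$ be a generic cut as above, and let $\X=\Cod(K)$. Then $(K,\X)\models\WKL_0+\BRT^2_{2,\ell}+\FT_\ell$. The cut $K$ is closed under~$\mu$, so it is a $\Sigma_1$-elementary substructure of~$N$. Its $\Sigma_1$-definable sets are therefore coded, which means that $\emptyset$ is $\X$-low. By Theorem~\ref{thm:inversion}, $K$ is the first-order universe of a model of $\WKL_0+\IS^0_2+\BRT^3_{2,\ell+1}$.

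The function $\mu$ is $\Delta_2$-definable in~$K$, with the same meaning as in~$N$. The depth and the turns of a node of $\T$ are computable from $n$ and the list of nodes up to it. So the set of leaves in~$K$, and the function $\lambda$ on it, are $\Delta_2$-definable in~$K$. For each $\alpha\in\{0,1\}^n$, the leaves with label $\alpha$ are $\Gamma$-independent, hence bounded in $K$ by Lemma~\ref{lem:gamma}. If $\BS_3$ held in~$K$, these $2^n$ sets would have a common bound. But the leaves are cofinal in~$K$. So $\BS_3$ fails.

The last assertion follows because $\RT^2$ implies $\BS^0_3$, and $\BRT^3_2$ implies $\RT^2$ by the coloring used at the start of the proof of Proposition~\ref{prop:lower}.
\end{proof}

\end{document}
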